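# A contact shock and its edge layer for the derivative nonlinear Schrödinger equation with step-like initial value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gerdjikov–Ivanov equation with initial value $Ae^{-2iBx}$ for $x<0$ and $0$ for $x>0$. Xu, Fan and Chen stated that the solution tends to a plane wave everywhere to the left of an elliptic region. We show that this fails when $-A^2/4<B<(1-\sqrt3)A^2/4$: part of that sector is occupied by a trigonometric contact shock of amplitude of order one. We then resolve the edge of this shock, for both unstable and stable plane waves. The edge is a layer of width $\sqrt{t\ln t}$ carrying oscillations of size $(\ln t/t)^{1/4}$, whose envelope and phase we find explicitly. Together the formulas approximate the solution across the plane wave, the edge and the shock with uniform error $O((t\ln t)^{-1/4})$.

## 1. Introduction

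Derivative nonlinear Schrödinger (DNLS) equations describe the self-steepening of short optical pulses and of Alfvén waves. The Kaup–Newell, Chen–Lee–Liu and Gerdjikov–Ivanov forms are gauge equivalent. We work with the last one and consider the problem

$$iq_t+q_{xx}-iq^2\bar q_x+\tfrac12|q|^4q=0,\qquad q(x,0)=Ae^{-2iBx}\,\mathbf 1_{x<0}.\tag{1.1}$$

Throughout, $A>0$, $B>-A^2/2$, and

$$c=B+\frac{A^2}2,\qquad D^2=A^2B+\frac{A^4}4,\qquad \omega=D^2-2B^2,\qquad \xi=\frac x{4t}.$$

The plane wave $q^p=Ae^{2i(\omega t-Bx)}$ solves the equation. It is modulationally unstable when $D^2>0$.

For $D^2>0$, Xu, Fan and Chen [1] studied (1.1) by the Deift–Zhou method [2], following the treatment of the focusing NLS equation in [3]. They list a decaying region $\xi>-B$, an elliptic region $-B-\sqrt2D<\xi<-B$, and a plane wave region $\xi<-B-\sqrt2D$. Similar descriptions were later given for time-periodic boundary data [4] and for a constant background [5]. Wen, Chen and Xu [6] obtained two terms of the asymptotics in a genus three sector for a step between two plane waves.

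Whitham theory predicts another structure for equations with non-convex flux, the trigonometric or *contact* dispersive shock [7]. For DNLS equations it was described formally, for stable states, by Kamchatnov [8]; see also [9]. That theory gives neither the phase of the oscillations nor the behaviour at the edges of the shock.

This paper treats the sector $\xi<\xi_0$, where $\xi_0=-B-\sqrt2D$ if $D^2\ge0$ and $\xi_0=-B-|D|/2$ if $D^2<0$. The relevant stationary point is

$$\mu=\mu(\xi)=\frac{B-\xi}2+\frac12\sqrt{(B+\xi)^2-2D^2}.\tag{1.2}$$

It takes negative values in this sector exactly when $B<(1-\sqrt3)A^2/4$. We prove the following.

1. Where $\mu>0$, the solution is a plane wave with an explicit $t^{-1/2}$ correction (Theorem 4.2).
2. Where $\mu<0$, it is a contact shock, whose distance from the plane wave tends to $2\sqrt{|\mu|}$ (Theorem 4.3). The plane wave theorem of [1] therefore fails there.
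3. Near $\mu=0$ this distance is asymptotic to $2\operatorname{Im}\sqrt{\mu+i\ell}$, with an explicit $\ell$ of order $\sqrt{\ln t/t}$. The phase is also explicit (Theorem 4.5).
4. These formulas cover every compact subset of $\xi<\xi_0$ with error $O((t\ln t)^{-1/4})$ (Theorem 4.6).

As in [1], "the solution" means the one given by inverse scattering. We prove that it exists, is smooth for $t>0$ and attains the data. We do not discuss uniqueness in other classes of solutions, or the range $\xi\ge\xi_0$.

Several of the tools come from earlier work. Hiding the spectrum in a region where the eigenfunction is entire follows Zhou and Bilman–Miller [10, 11]. The parabolic cylinder and Airy models are from [12, 2, 13], and a non-real parabolic cylinder index appears in [14]. Absorbing a non-decaying local term by a pole of the outer parametrix is used in [15]. Shrinking bands with large parameter $\ln t$ were introduced in [16], and Kamvissis [17] studied the corresponding region for real spectral singularities of the focusing NLS equation.

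Section 2 collects the spectral functions, Section 3 constructs the solution, and Section 4 derives the asymptotics. The letters $C,c_0$ denote positive constants, and $e_{12},e_{21}$ are matrix units.

## 2. Eigenfunctions

Put $\lambda=k^2$ in the Lax pair of [1] and multiply the second component of the eigenfunction by $k$. The $x$-equation becomes

$$\psi_x=\begin{pmatrix}-i\lambda+\frac i2|q|^2&q\\-\lambda\bar q&i\lambda-\frac i2|q|^2\end{pmatrix}\psi .\tag{2.1}$$

The further substitution $\Psi=(I+\frac i2\bar q\,e_{21})\psi$ gives the AKNS system (compare [18])

$$\Psi_x=\begin{pmatrix}-i\lambda&q\\ r&i\lambda\end{pmatrix}\Psi,\qquad r=\tfrac i2\bar q_x-\tfrac14|q|^2\bar q .\tag{2.2}$$

With this $r$, the equation in (1.1) reads $iq_t+q_{xx}-2q^2r=0$.

Let $\gamma$ be the segment joining the points $B\pm\sqrt{-D^2}$. On $\mathbb C\setminus\gamma$ define

$$X=\sqrt{(\lambda-B)^2+D^2}=\sqrt{(\lambda-c)^2+A^2\lambda}\sim\lambda,\qquad g=2(\lambda+B+2\xi)X,\qquad\theta=\lambda x+2\lambda^2t,$$

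$$s=\frac iA(\lambda-c-X),\qquad b=\frac A{2iX},\qquad a=\frac{\lambda-c+X}{2X},$$

$$\mathcal E=\begin{pmatrix}1&b\\ s&a\end{pmatrix},\qquad\mathcal N=\begin{pmatrix}1&0\\ iA/2&1\end{pmatrix}\mathcal E .$$

For $q=q^p$, equation (2.1) is solved by $e^{i(\omega t-Bx)\sigma_3}\mathcal Ee^{-itg\sigma_3}$. The reflection coefficient of [1] is $\rho=s/\lambda=b/a$, and $1-\lambda\rho^2=1/a$. We write $f^\dagger(\lambda)=\overline{f(\bar\lambda)}^{\,T}$.

**Proposition 2.1.**

1. $a-sb=1$, $sa=\lambda b$, $a^\dagger=a$, $b^\dagger=-b$ and $s^\dagger=-s$. Moreover $\mathcal L:=X\mathcal E\sigma_3\mathcal E^{-1}=\begin{pmatrix}\lambda-c&iA\\-iA\lambda&c-\lambda\end{pmatrix}$.
2. As $\lambda\to\infty$, we have $\mathcal N=I+O(1/\lambda)$, $2i\lambda\mathcal N_{12}\to A$, and $tg=\theta+\omega t-Bx+O((|x|+t)/|\lambda|)$.
3. The function $a$ has no zeros off $\gamma$, except for a simple zero at $0$ when $B<0$, where $a'(0)=A^2/(4c^2)$. On the real axis to the right of $\gamma$, we have $is>0$ and $a<1$, and $a$ has the sign of $\lambda$.

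*Proof.* Items 1 and 2 follow by substitution. For item 3, write $a=A^2\lambda/[2X(X+c-\lambda)]$. To the right of $\gamma$ we have $X>0$ and $X+c-\lambda>0$. Finally $X(0)=c$ if $B<0$, and $X(0)=-c$ if $B>0$. ∎

By $\log a$ we mean the branch in $\mathbb C^-\setminus\gamma$ that vanishes at infinity, together with its boundary values. Between $\gamma$ and $0$ it equals $\ln|a|-i\pi$ when $B<0$.

## 3. The basic Riemann–Hilbert problem

Let $L_1,\dots,L_4$ be curves going to infinity in the directions $e^{(2j-1)\pi i/4}$. They bound the right, upper, left and lower domains $\Omega_1,\dots,\Omega_4$, with $L_j$ between $\Omega_j$ and $\Omega_{j+1}$ (indices mod 4). Let $S=S_j$ in $\Omega_j$, where

$$S_1=I,\qquad S_2=\begin{pmatrix}1&0\\ s&1\end{pmatrix},\qquad S_3=\mathcal E,\qquad S_4=\begin{pmatrix}1/a&b\\0&a\end{pmatrix}.$$

**Basic problem.** *For $t>0$, find an entire $2\times2$ matrix function $\Psi(\lambda)$ such that $\Psi Se^{i\theta\sigma_3}\to I$ uniformly as $\lambda\to\infty$.*

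The choice of curves does not matter, because $e^{-i\theta\sigma_3}S_j^{-1}S_{j+1}e^{i\theta\sigma_3}\to I$ in a sector around $L_j$. Each contour deformation below is just a new choice of the $\Omega_j$.

**Proposition 3.1.** *The basic problem has a unique solution. The function*

$$q(x,t)=2i\lim_{\lambda\to i\infty}\lambda\Psi_{12}e^{-i\theta}\tag{3.1}$$

*is smooth for $t>0$ and satisfies the equation in (1.1).*

*Proof.* Liouville's theorem gives $\det\Psi=1$ and uniqueness.

For existence, take rays from the origin as the $L_j$ and fix a large $R_0$. Put

$$\delta(\lambda)=\exp\frac1{2\pi i}\int\frac{\log a(u)}{u-\lambda}\,du,\tag{3.2}$$

with the integral taken outwards over $L_4\cap\{|u|>R_0\}$. Let $N=\Psi Se^{i\theta\sigma_3}\delta^{-\sigma_3}$ for $|\lambda|>2R_0$, and $N=\Psi$ for $|\lambda|<2R_0$.

The basic problem is equivalent to a normalized jump problem for $N$ on a circle and four rays. The jumps are piecewise analytic, have determinant one, tend to $I$ at a Gaussian rate, and satisfy the cyclic product condition at the junctions. For such jumps the associated singular integral operator on $L^2$ is Fredholm of index zero [10]. So it suffices to show that an entire row $\psi$ with $\psi Se^{i\theta\sigma_3}=O(1/\lambda)$ vanishes.

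Let $H=\operatorname{diag}(1,\lambda)$. Proposition 2.1(1) gives

$$S\,Ha^{\sigma_3}S^\dagger=H\quad\text{in }\Omega_2\cup\Omega_3\cup\Omega_4,\tag{3.3}$$

while $S=I$ in $\Omega_1$. Hence the entire function $\psi H\psi^\dagger$ is $O(1/\lambda)$, and so it is zero. For $\lambda>0$ it equals $|\psi_1|^2+\lambda|\psi_2|^2$, so $\psi\equiv0$.

Thus $N$ exists, is smooth in $(x,t)$, and has a differentiable expansion in powers of $1/\lambda$. By Liouville's theorem, $\Psi_x\Psi^{-1}$ and $\Psi_t\Psi^{-1}$ are the polynomials of the AKNS pair, with $q$ given by (3.1) and some function $r$. In particular $iq_t+q_{xx}-2q^2r=0$.

It remains to identify $r$. By (3.3), Liouville's theorem and $\det H=\lambda$,

$$\Psi H\Psi^\dagger=\begin{pmatrix}1&m\\ \bar m&\lambda+|m|^2\end{pmatrix},\qquad m=\frac q{2i}.$$

Differentiating the $(2,1)$ entry in $x$ gives $\bar m_x=r+|m|^2\bar q$. This is the formula for $r$ in (2.2). ∎

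**Remark 3.2.** This is the solution studied in [1]. The matrix used there is $\tilde\Psi Te^{i\theta\sigma_3}$, where $\tilde\Psi$ is the right Jost solution, $T=I+se_{21}$ in $\mathbb C^+$, and $T=I+\rho e_{12}$ in $\mathbb C^-$. The function $\tilde\Psi$ is entire because the data vanish for $x>0$. Our $\Psi Te^{i\theta\sigma_3}$ is also bounded at infinity and tends to $I$ along the imaginary axis. Hence $\tilde\Psi=\Psi$.

We will repeatedly use the following transformation. Suppose that the closures of the $\Omega_j$ cover the plane, that $\gamma\subset\Omega_3$ and $0\notin\overline{\Omega_4}$, and that $L_4\subset\overline{\mathbb C^-}$ is oriented outwards. Put

$$h=\frac1{2\pi i}\int_{L_4}\frac{\log a(u)\,du}{X(u)(u-\lambda)},\qquad F=e^{Xh},\qquad w=\frac{e^{itg}}F,\qquad\Theta=\frac{e^{i(\omega t-Bx)}}{F(\infty)},$$

$$Y=\Theta^{-\sigma_3}\Psi Sw^{\sigma_3}.$$

A subscript $j$ will denote the boundary value from $\Omega_j$. On $L_4$ we have $F_1=aF_4$. Therefore $Y_{j+1}=Y_jJ_j$ on $L_j$, with

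$$J_1=I+sw^2e_{21},\quad J_2=I+bw^{-2}e_{12},\quad J_3=I-\frac saw^2e_{21},\quad J_4=I-\frac baw_1^{-2}e_{12}.\tag{3.4}$$

In $\Omega_3$ the matrix $\mathcal Ew^{\sigma_3}\mathcal E^{-1}=\exp\{(itg/X-h)\mathcal L\}$ is analytic. So $Y\mathcal N^{-1}$ is analytic across $\gamma$. Also $Y\to I$ at infinity, and

$$q=2i\Theta^2\lim_{\lambda\to i\infty}\lambda Y_{12}.\tag{3.5}$$

If $\delta$ is defined by (3.2) with the integral over all of $L_4$, then

$$F=\delta e^{\mathcal A},\qquad\mathcal A(\lambda)=\frac1{2\pi i}\int_{L_4}\frac{X(\lambda)-X(u)}{X(u)(u-\lambda)}\log a(u)\,du,\tag{3.6}$$

and $\mathcal A$ is analytic off $\gamma$.

We also use the small norm theorem [2, 13]. If a jump is $I+V$, with $V\in L^1\cap L^2$ and $\|V\|_\infty$ small, then the normalized solution exists and is $I$ plus the Cauchy integral of $(I+U)V$, where $\|U\|_2\le C\|V\|_2$. Our contours consist of boundedly many uniformly Lipschitz arcs, so $C$ is uniform. Such solutions grow at most like the inverse square root of the distance to the contour. Hence the isolated singularities at junctions in the quotients below are removable. Pointwise estimates near an arc with analytic jump follow by moving the arc.

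**Proposition 3.3.** *For $0<t\le T$ and $x\in\mathbb R$,*

$$|q(x,t)-q^p(x,t)\mathbf 1_{x<0}|\le C_T\frac{\sqrt t}{|x|+\sqrt t}.$$

*In particular $q$ attains the initial data and has the expected limits as $x\to\pm\infty$.*

*Proof.* Let $\lambda_0=\pm(|\xi|+t^{-1/2})$, with the plus sign when $x<0$. Sets on which $\lambda_0$ is bounded are compact in $\mathbb R\times(0,T]$, so we may assume that $|\lambda_0|$ is large. Take rays from $\lambda_0$ as the $L_j$.

For $x<0$ consider $Y\mathcal N^{-1}$. For $x\ge0$ we have $\gamma\cup\{0\}\subset\Omega_1$, and we consider $\Psi Sw^{\sigma_3}$ with $w=e^{i\theta}/\delta$. Its jumps are again (3.4).

On the rays $s=O(1)$, while $b$, $a-1$, $\mathcal N-I$ and $\mathcal A$ are $O(1/\lambda_0)$. Since $\log a(\lambda_0)$ is real and $\log a$ is analytic at infinity, rescaling by $|\lambda_0|$ shows that $\delta^{\pm1}$ is uniformly bounded. By Proposition 2.1(2), $tg-\theta-(\omega t-Bx)=O(T)$ on the rays. Since $|\lambda_0+\xi|=t^{-1/2}$, the powers of $w$ in (3.4) are $O(e^{-t|\lambda-\lambda_0|^2})$.

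After conjugation by $|\lambda_0|^{\sigma_3/4}$, the jumps are therefore $I+O(|\lambda_0|^{-1/2}e^{-t|\lambda-\lambda_0|^2})$. Apply the small norm theorem and undo the conjugation. The $(1,2)$ entry of the $1/\lambda$ coefficient is then $O(|\lambda_0|^{-1}t^{-1/2})$. For $x<0$ we also have $F(\infty)=1+O(1/\lambda_0)$. The estimate follows. ∎

## 4. Long-time asymptotics

As $\xi$ increases from $-\infty$ to $\xi_0$, the point $\mu$ decreases from $+\infty$ to $B+D/\sqrt2$ if $D^2\ge0$, and to $B+|D|$ if $D^2<0$. It stays to the right of $\gamma$. The limit is negative exactly when

$$-\frac{A^2}2<B<\frac{1-\sqrt3}4A^2.\tag{4.1}$$

In that case $\mu$ vanishes at $\xi_c=D^2/(2B)$, and the sector splits into

1. a plane wave region, $\xi<\xi_c$;
2. a contact shock region, $\xi_c<\xi<\xi_0$;
3. an edge region, $\xi\approx\xi_c$.

If (4.1) fails, the plane wave region is the whole sector.

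A subscript $*$ denotes the value at $\lambda=\mu$. We put

$$z(\lambda)=\lambda-B+X,\qquad\tau=2tg''(\mu)=\frac{8t}{X_*}\sqrt{(B+\xi)^2-2D^2},$$

$$\Xi=2(\omega t-Bx)-\frac1\pi\int_\mu^\infty\frac{\ln|a(u)|}{X(u)}\,du .$$

For $\mu\ne0$ we also put

$$\nu=-\frac{\ln|a_*|}{2\pi},\qquad\varphi=2tg_*-\nu\ln\frac{4X_*^4\tau}{z_*^2}+\frac{X_*}\pi\int_\mu^\infty\frac{\ln|a(u)/a_*|}{X(u)(u-\mu)}\,du.\tag{4.2}$$

### 4.1. The $g$-function

We have $Xg'=4(\lambda+\xi)(\lambda-B)+2D^2$. Both roots are real, and $\mu$ is the larger one. Also $g_*=-2X_*^3/(\mu-B)<0$.

**Lemma 4.1.** *The four arcs of $\operatorname{Re}g=g_*$ that leave $\mu$ go to infinity in the directions $e^{(2j-1)\pi i/4}$ without meeting $\mathbb R\cup\gamma$ again. The segment $\gamma$ lies in the left domain.*

*Proof.* Along the upper left arc $\operatorname{Im}g$ is negative and strictly decreasing, and $g$ has no non-real critical points. So the arc either reaches $\gamma$ or goes to infinity.

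If $D^2\le0$, then $\operatorname{Re}g=0\ne g_*$ on $\gamma$. If $D^2>0$, then on the upper half of $\gamma$ we have $\operatorname{Im}g\ge0$ on the right side, and $\operatorname{Re}g=4(B+\xi)X\ge0$ on the left side. In both cases the arc cannot reach $\gamma$.

It therefore goes to infinity and separates $\gamma$ from the upper right arc, which then goes to infinity too. The directions follow from $g\sim2\lambda^2$, and the lower arcs follow by symmetry. ∎

Fix a small $\varepsilon>0$ and let $\mathbb D=\{|\lambda-\mu|<\varepsilon\}$. We take these arcs as the $L_j$, straightened for $|\lambda-\mu|\le2\varepsilon$. Outside $\mathbb D$ the jumps (3.4) are $I+O(e^{-c_0t|\lambda-\mu|^2})$.

### 4.2. The plane wave region: $\mu>0$

The first two steps hold for either sign of $\mu$, uniformly on compact sets where $\mu\ne0$.

#### 4.2.1. The scalar function

Let $\hat\nu=-(\log a_*)/2\pi$. Thus $\hat\nu=\nu$ if $\mu>0$, and $\hat\nu=\nu+i/2$ if $\mu<0$. Near $\mu$,

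$$F=F_0\,(\mu-\lambda)^{-i\hat\nu}\bigl(1+O(|\lambda-\mu|\,|\ln|\lambda-\mu||)\bigr),\qquad-\tfrac{5\pi}4<\arg(\mu-\lambda)<\tfrac{3\pi}4 .$$

To find $F_0$, move $L_4$ to the lower side of $(\mu,\infty)$ and let $\lambda\uparrow\mu$. We use

$$\frac{X(\lambda)\,du}{X(u)(u-\lambda)}=d\log K(u,\lambda),\qquad K=\frac{z(u)-z(\lambda)}{z(u)+D^2/z(\lambda)},\qquad K(\mu,\lambda)\sim\frac{z_*(\mu-\lambda)}{2X_*^2}.$$

The real part $\ln|a|$ of $\log a$ contributes only to $\arg F_0$. With

$$\eta=F_0\,\tau^{i\hat\nu/2}e^{-itg_*},$$

it gives $\arg\eta^{-2}=\varphi$. For $\mu>0$ we get $|F_0|=1$ and $\Theta^2=e^{i\Xi}$.

For $\mu<0$, the term $-i\pi$ on $(\mu,0)$ multiplies $F$ by $(K(\mu,\lambda)/K(0,\lambda))^{1/2}$. Since $z(0)=A^2/2$ and $du/X=dz/z$, we get

$$|F_0|^2=\frac{z_*}{2X_*^2\kappa^2},\qquad\Theta^2=\frac{2z_*}{A^2}e^{i\Xi},\qquad\kappa:=\sqrt{K(0,\mu)}=\sqrt{\frac{c-\mu-X_*}{c-\mu+X_*}}\in(0,1).\tag{4.3}$$

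#### 4.2.2. The model problem

Let $\zeta=\sqrt\tau(\mu-\lambda)$ and $\zeta_\pm=e^{\pm i\pi/4}\zeta$. In terms of the parabolic cylinder functions $\mathsf D_p$, set

$$W=e^{-\pi\hat\nu/4}\begin{pmatrix}\mathsf D_{-i\hat\nu}(\zeta_+)&\beta_{12}e^{-i\pi/4}\mathsf D_{i\hat\nu-1}(\zeta_-)\\ \beta_{21}e^{i\pi/4}\mathsf D_{-i\hat\nu-1}(\zeta_+)&\mathsf D_{i\hat\nu}(\zeta_-)\end{pmatrix},$$

$$\beta_{12}=\frac{b_*e^{i\pi/4-\pi\hat\nu/2}\,\Gamma(1-i\hat\nu)}{\sqrt{2\pi}},\qquad\beta_{21}=\frac{s_*e^{-i\pi/4-\pi\hat\nu/2}\,\Gamma(1+i\hat\nu)}{a_*\sqrt{2\pi}} .$$

Then $\beta_{12}\beta_{21}=-\hat\nu$. Recall from [19, Ch. 12] that $\mathsf D_p(y)=y^pe^{-y^2/4}(1+O(y^{-2}))$ for $|\arg y|<3\pi/4$, and that

$$\mathsf D_p(y)=e^{\mp i\pi p}\mathsf D_p(-y)+\frac{\sqrt{2\pi}}{\Gamma(-p)}e^{\mp i\pi(p+1)/2}\mathsf D_{-p-1}(\pm iy).$$

These formulas give, in all four sectors,

$$m^{pc}:=W\mathcal E_*^{-1}S_*\,\zeta^{i\hat\nu\sigma_3}e^{i\zeta^2\sigma_3/4}=I+\frac{\beta_{12}e_{12}+\beta_{21}e_{21}}\zeta+O(\zeta^{-2}).\tag{4.4}$$

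For $|\lambda-\mu|\le2\varepsilon$, the off-diagonal entries of the jumps of $Y\eta^{\sigma_3}$ and of $m^{pc}$ differ by a factor

$$1+O\bigl((|\lambda-\mu|\,|\ln|\lambda-\mu||+t|\lambda-\mu|^3)\,e^{C\varepsilon|\zeta|^2}\bigr).$$

We seek $\mathcal R_0$ such that $\mathcal R_0m^{pc}$ has exactly the jumps of $Y\eta^{\sigma_3}$ on this truncated cross. The jump of $\mathcal R_0$ minus $I$ is the above error times a matrix quadratic in the column of $W\mathcal E_*^{-1}S_*$ that decays on the ray. That column is entire, and it is $O((1+|\zeta|)^{1/2}e^{-|\zeta|^2/4})$ on the ray.

The jump of $\mathcal R_0$ is therefore $I+O(t^{-1/2}\ln t\,e^{-|\zeta|^2/4})$. So $\mathcal R_0$ exists, and it is $I+O(t^{-1}\ln t)$ on $\partial\mathbb D$.

Put $P=\eta^{\sigma_3}\mathcal R_0m^{pc}\eta^{-\sigma_3}$. Then $YP^{-1}$ is analytic in $\mathbb D$. On $\partial\mathbb D$,

$$P=I+\frac{p\,e_{21}+p'e_{12}}{\lambda-\mu}+O\Bigl(\frac{\ln t}{|\eta|^2\,t}\Bigr),\qquad p=-\frac{\beta_{21}}{\eta^2\sqrt\tau},\qquad pp'=-\frac{\hat\nu}\tau.\tag{4.5}$$

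#### 4.2.3. Back to the original problem

Let $\mu>0$, so that $|\eta|=1$. From $|s_*|^2=\mu(1-a_*)/a_*$ and $|\Gamma(1+i\nu)|^2=\pi\nu/\sinh\pi\nu$ we obtain

$$ip=\frac1{a_*}\sqrt{\frac{\nu\mu}\tau}\,e^{i\vartheta_+},\qquad ip'=a_*\sqrt{\frac\nu{\mu\tau}}\,e^{-i\vartheta_+},\qquad\vartheta_+=\varphi+\arg\Gamma(1+i\nu)+\frac{3\pi}4 .$$

Define $\mathcal R=Y\mathcal N^{-1}$ outside $\mathbb D$ and $\mathcal R=Y(\mathcal NP)^{-1}$ inside. Its jump on $\partial\mathbb D$ is $\mathcal NP\mathcal N^{-1}$, and its other jumps are exponentially small. The small norm theorem, a residue computation and (3.5) give

$$q=\Theta^2\bigl(A+2ip'-2ib_*^2p\bigr)+O(t^{-1}\ln t).\tag{4.6}$$

Since $-b_*^2=a_*(1-a_*)/\mu$, we have proved the following.

**Theorem 4.2 (Plane wave region).** *Uniformly on compact subsets of $\{\xi<\xi_0:\mu>0\}$,*

$$q=e^{i\Xi}\Bigl(A+2\sqrt{\frac\nu{\mu\tau}}\,\bigl[(1-a_*)e^{i\vartheta_+}+a_*e^{-i\vartheta_+}\bigr]\Bigr)+O\Bigl(\frac{\ln t}t\Bigr).\tag{4.7}$$

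### 4.3. The contact shock region: $\xi_c<\xi<\xi_0$

#### 4.3.1. The model problem

Now $|\eta|^{-2}=\sqrt\tau/|F_0|^2$, so $p$ is of order one. Formula (4.5) becomes

$$P=I+\frac{p\,e_{21}}{\lambda-\mu}+O(t^{-1/2}\ln t).\tag{4.8}$$

We absorb the pole into the outer parametrix. Put

$$\varkappa=(ab'-ba')_*=\frac{iAz_*}{4X_*^3},\qquad y=\varkappa p .$$

From $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$ and $|a_*|=\kappa A\sqrt{|\mu|}/(2X_*)$ we get

$$\beta_{21}=\frac{2X_*}{\kappa A}\,e^{i\arg\Gamma(1/2+i\nu)}.$$

Together with (4.3) this gives

$$y=\kappa e^{i\vartheta_-},\qquad\vartheta_-=\varphi+\arg\Gamma(\tfrac12+i\nu)-\frac\pi2 .$$

In particular $1-y$ is bounded away from zero. Define

$$\mathcal M=\Bigl(I+\frac{\tilde p}{\lambda-\mu}\,\mathcal N_*e_{21}\mathcal N_*^{-1}\Bigr)\mathcal N,\qquad\tilde p=\frac p{1-y},\qquad\mathcal H=\mathcal M\Bigl(I-\frac{p\,e_{21}}{\lambda-\mu}\Bigr).$$

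The matrix $\mathcal N_*^{-1}\mathcal H$ has at most a simple pole at $\mu$, with residue $(\tilde p-p-\varkappa p\tilde p)e_{21}=0$. So $\mathcal H$ is analytic and bounded in $\mathbb D$, with determinant one.

#### 4.3.2. Back to the original problem

Define $\mathcal R=Y\mathcal M^{-1}$ outside $\mathbb D$ and $\mathcal R=Y(\mathcal HP)^{-1}$ inside. By (4.8), its jump on $\partial\mathbb D$ is $I+O(t^{-1/2}\ln t)$, and its other jumps are exponentially small. Up to this error,

$$q=\Theta^2(A-2ib_*^2\tilde p)=\frac2Ae^{i\Xi}\Bigl(z_*+\frac{2X_*y}{1-y}\Bigr).$$

Now substitute $z_*=\frac{A^2}2-\kappa A\sqrt{|\mu|}$ and $2X_*=(\kappa^{-1}-\kappa)A\sqrt{|\mu|}$.

**Theorem 4.3 (Contact shock region).** *Assume (4.1). Uniformly on compact subsets of $(\xi_c,\xi_0)$,*

$$q=e^{i\Xi}\Bigl(A+2\sqrt{|\mu|}\;\frac{e^{i\vartheta_-}-\kappa}{1-\kappa e^{i\vartheta_-}}\Bigr)+O\Bigl(\frac{\ln t}{\sqrt t}\Bigr).\tag{4.9}$$

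**Remark 4.4.** The fraction in (4.9) runs through the unit circle as $t$ grows. On each ray, $|q|$ therefore has upper limit $A+2\sqrt{|\mu|}$ and lower limit $|A-2\sqrt{|\mu|}|$.

For example, take $A^2=18$, $B=-4$ and $x=-2t$. This ray lies in the plane wave region of [1]. But $\mu=-1$, so the two limits are $3\sqrt2\pm2$. The argument in [1] takes the contribution of $\mu$ to be $O(t^{-1/2})$, and this fails when $1-\mu\rho(\mu)^2<0$.

For $D^2>0$ we conclude that $|q|\to A$ on every ray $\xi<\xi_0$ if and only if $B\ge(1-\sqrt3)A^2/4$.

### 4.4. The edge region: $\xi\approx\xi_c$

Assume (4.1). Let $|\mu|\le\varepsilon_0$, where $\varepsilon_0\ll\varepsilon$ is fixed. The function $a$ can no longer be frozen at $\mu$, because it vanishes nearby.

Put $a_1=a_*/\mu$, which is smooth and positive near $\mu=0$. Define positive numbers $n,\ell,k_1,k_2$ by

$$e^{-2\pi n}=a_1\sqrt{\mu^2+\ell^2},\qquad\ell=2\sqrt{n/\tau},\qquad k_1+ik_2=\sqrt{\mu+i\ell}.\tag{4.10}$$

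By monotonicity there is exactly one solution $n$. It is as large as we wish when $\varepsilon_0$ is small and $t$ is large, and $n\le C\ln t$. We write $\varrho=|\mu+i\ell|\asymp e^{-2\pi n}$.

#### 4.4.1. The new $g$-function

We split the cross. For $|\lambda-\mu|\le2\varepsilon$, let $L_1,L_2$ be rays from $\mu+i\ell$ and let $L_3,L_4$ be rays from $\mu-i\ell$, with the same directions as before. They are then joined to the arcs of Lemma 4.1. The jumps outside $\mathbb D$ remain exponentially small.

The segment $L_0=[\mu-i\ell,\mu+i\ell]$ now separates $\Omega_1$ from $\Omega_3$. The functions $F$, $\Theta$ and $Y$ are defined with this contour.

Write $\lambda=\mu+\ell v$. Let $R=\sqrt{v^2+1}\sim v$ be cut along $L_0$, and let $\mathsf j=v+R$. Define

$$G=in\,vR-\frac{R(v)}{2\pi i}\int_{L_4}\frac{\log a\;dv'}{R(v')(v'-v)},$$

$$\chi=in\bigl(vR-v^2-\tfrac12\bigr)-\frac1{\pi i}\int_{L_4}\frac{\log a\;dv'}{R(v')\,(1+\mathsf j(v)\mathsf j(v'))}.$$

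The function $\chi$ is analytic off $L_0$. On $L_4$ we have $|\lambda|\ge c_0\varrho$, hence $|\log a|\le Cn$. It follows that $\chi=O(n\ell)$ on $\partial\mathbb D$.

From (3.6) and the identity

$$\frac{R(v)}{R(v')(v'-v)}-\frac1{v'-v}+\frac1{R(v')}=\frac2{R(v')(1+\mathsf j(v)\mathsf j(v'))}$$

we obtain $we^\chi=e^{G+\gamma_0+f}$, where

$$f=it(g-g_*)-inv^2-\mathcal A+\mathcal A_*=O(\ell|v|+n\ell|v|^3),$$

$$2\gamma_0=2itg_*-in+\frac i\pi\mathcal I,\qquad\mathcal I=\int_{L_4}\Bigl[\frac1{\sqrt{(u-\mu)^2+\ell^2}}+\frac{X_*-X(u)}{X(u)(u-\mu)}\Bigr]\log a(u)\,du.\tag{4.11}$$

Set $\Lambda=\log a+2\pi n$. Integrating the constant part of $\log a$ gives $G=in\psi-\sigma$, where

$$\psi=vR+\log(\mathsf j/i)=2\int_i^vR,\qquad\sigma=\frac{R(v)}{2\pi i}\int_{L_4}\frac{\Lambda\,dv'}{R(v')(v'-v)}.$$

Within distance $1/2$ of $L_4$ in the $v$-plane we have $c_0\varrho\le|a|\le C\varrho(1+|v|)$. So $\Lambda$ is analytic there and $|\Lambda|\le C\ln(2+|v|)$. Hölder's inequality, after a local deformation of $L_4$, gives $|\sigma|\le C(1+|v|)$ away from $-i$.

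Near $-i$, put $\tilde\sigma=\sigma-\Lambda/2$ in $\Omega_1$ and $\tilde\sigma=\sigma+\Lambda/2$ in $\Omega_3\cup\Omega_4$. Then $\tilde\sigma/R$ is analytic near $-i$. The maximum principle extends the bound on $\sigma$ to that point.

#### 4.4.2. The model problem

Put $\hat\eta^{-2}=s_*e^{2\gamma_0}$, $\alpha_1=(s/s_*)e^{2f}$ and $\alpha_2=-bs_*e^{-2f}$. On $L_1,\dots,L_4$ the matrix $Ye^{\chi\sigma_3}\hat\eta^{\sigma_3}$ has the jumps

$$I+\alpha_1e^{2G}e_{21},\qquad I-\alpha_2e^{-2G}e_{12},\qquad I-\frac{\alpha_1}ae^{2G}e_{21},\qquad I+\frac{\alpha_2}ae^{-2G_1}e_{12}.\tag{4.12}$$

On $L_0$, from $\Omega_1$ to $\Omega_3$, its jump is

$$\begin{pmatrix}e^{-2G_1}&-\alpha_2\\ \alpha_1&ae^{2G_1}\end{pmatrix}.\tag{4.13}$$

Since $-sb=1-a$, we have $\alpha_j=1+O(n\varrho)$ for bounded $v$. For $\ell|v|\le2\varepsilon$ we have $|\alpha_j|\le Ce^{C\varepsilon n|v|^2}$.

The signs of $\operatorname{Im}\psi$ are as follows.

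- Along $L_1$ we have $\arg(R\,dv)\in(\pi/2,5\pi/8)$. So $\operatorname{Im}\psi\ge c_0|v|^2$ away from $i$.
- The symmetry $\psi(-\bar v)=\overline{\psi(v)}$ gives the opposite sign on $L_2$.
- On $L_3$ we have $\psi(v)=\psi(-v)+i\pi$, and on $L_4$ we have $\psi_1(v)=\psi(-v)-i\pi$. These constants cancel the factor $e^{2\pi n}$ in $1/a$.
- Down $L_0$, $\operatorname{Im}\psi_1$ decreases strictly from $0$ to $-\pi$. Also $|a|\le Ce^{-2\pi n}$ there.

Fix small discs around $v=\pm i$, and take $\varepsilon$ small. Outside these discs the jumps (4.12) are $I+O(e^{-c_0n|v|^2})$. The jump (4.13) is $J+O(e^{-c_0n})$ there, with $J=e_{21}-e_{12}$. The constant jump $J$ is solved by

$$M(v)=\exp\bigl(-\tfrac12\arctan(1/v)\,J\bigr)=I-\frac J{2v}+O(v^{-2}).$$

In the disc around $i$, define a conformal coordinate $Z$ by $in\psi=-\frac23Z^{3/2}$. Here $Z\sim2n^{2/3}e^{-i\pi/6}(v-i)$ and $-2\pi/3<\arg Z<4\pi/3$. Let $\mathbf y_k$ be the column formed by $e^{2\pi ik/3}\operatorname{Ai}(e^{2\pi ik/3}Z)$ and its $Z$-derivative, so that $\mathbf y_0+\mathbf y_1+\mathbf y_2=0$.

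Let $\mathbf A$ equal $(\mathbf y_1,\mathbf y_0)$, $(-\mathbf y_2,\mathbf y_0)$ and $(-\mathbf y_2,-\mathbf y_1)$ in $\Omega_1$, $\Omega_2$ and $\Omega_3$ respectively. The Airy asymptotics give

$$\mathbf Ae^{in\psi\sigma_3}=\mathbf A_0\,(I+O(Z^{-3/2})),\qquad\mathbf A_0=\frac{Z^{-\sigma_3/4}}{2\sqrt\pi}\begin{pmatrix}i&1\\ i&-1\end{pmatrix}.$$

Both $\mathbf A_0$ and $Me^{\sigma\sigma_3}$ have the jump $J$ and at most fourth-root singularities. So $Me^{\sigma\sigma_3}\mathbf A_0^{-1}$ is analytic in the disc. The parametrix

$$Me^{\sigma\sigma_3}\mathbf A_0^{-1}\mathbf Ae^{G\sigma_3}\tag{4.14}$$

has the jumps (4.12) and (4.13), with $\alpha_j$ replaced by $1$ and the exponentially small entry $ae^{2G_1}$ removed. It is $O(n^{1/3})$ in the disc, and it equals $(I+O(1/n))M$ on the boundary.

Near $-i$, replace $G$ by $\tilde G=in\psi(-v)-\tilde\sigma$. This is $G+\frac12\log a$ in $\Omega_1$ and $G-\frac12\log a$ in $\Omega_3\cup\Omega_4$. The exponentially small entry of (4.13) is now $e^{-2G_1}$. After it is removed and the $\alpha_j$ are replaced by $1$, the jumps are those at $i$, transformed by $v\mapsto-v$ and conjugation by $\sigma_3$. So the same parametrix applies.

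The remaining jumps on the contour $\ell|v|\le2\varepsilon$, including the two circles, are $I+O(n^{-1}e^{-c_0|v|^2})$. The small norm theorem gives a matrix $\hat P$ with exactly the jumps (4.12) and (4.13). On $\partial\mathbb D$,

$$\hat P=I+\frac Qv+O(v^{-2}),\qquad Q=-\frac J2+O(1/n).\tag{4.15}$$

#### 4.4.3. The constant $\gamma_0$

Deform $L_4$ so that it reaches the real axis at $1/a_1$ and then follows it. Subtract $\log(a_1u)$ from $\log a$ in the first term of $\mathcal I$, on the part of the path before $1/a_1$. The difference is analytic near $0$ and vanishes at $u=\mu$. Hence setting $\ell=0$, and then $\mu=0$, in all the remaining terms costs $O(n\varrho)$. This gives

$$\mathcal I=\int_{\mu-i\ell}^{1/a_1}\frac{\log(a_1u)\,du}{\sqrt{(u-\mu)^2+\ell^2}}+I_0+O(n\varrho),$$

$$I_0=\int_0^\infty\Bigl[\frac{c\ln a(u)}{X(u)}-\ln\min\Bigl(1,\frac{A^2u}{4c^2}\Bigr)\Bigr]\frac{du}u.\tag{4.16}$$

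In the first integral substitute

$$u=\mu+\ell\sinh\varsigma=k_1k_2\,e^\varsigma(1-j_0e^{-\varsigma})(1+j_0^{-1}e^{-\varsigma}),\qquad j_0=k_2/k_1 .$$

The variable $\varsigma$ runs from $-i\pi/2$ to $\varsigma_0+O(\varrho)$, where $\varsigma_0=-\ln(a_1k_1k_2)$. A primitive of $\log(a_1u)$ is

$$-\varsigma_0\varsigma+\tfrac12\varsigma^2+\operatorname{Li}_2(j_0e^{-\varsigma})+\operatorname{Li}_2(-j_0^{-1}e^{-\varsigma}).$$

At the upper limit the dilogarithms are $O(\varrho)$. At the lower limit the inversion formula gives

$$\operatorname{Li}_2(ij_0)+\operatorname{Li}_2\bigl(1/(ij_0)\bigr)=-\frac{\pi^2}6-\frac12\Bigl(\ln j_0-\frac{i\pi}2\Bigr)^2.$$

Therefore

$$\mathcal I=-\frac12\ln(a_1k_1^2)\ln(a_1k_2^2)+\frac{\pi^2}6+I_0+\frac{i\pi}2\ln(a_1k_1^2)+O(n\varrho).\tag{4.17}$$

In particular $|e^{2\gamma_0}|=(a_1k_1^2)^{-1/2}(1+O(n\varrho))$.

#### 4.4.4. Back to the original problem

Put $P=\hat\eta^{\sigma_3}\hat P\hat\eta^{-\sigma_3}e^{-\chi\sigma_3}$. Then $YP^{-1}$ is analytic in $\mathbb D$. Since $\ell=2k_1k_2$, on $\partial\mathbb D$ we have

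$$P=I+\frac{\hat p\,e_{21}}{\lambda-\mu}+O(n\ell),\qquad\hat p=\ell s_*e^{2\gamma_0}Q_{21},\qquad|\hat p|\asymp k_2.\tag{4.18}$$

As in (4.6),

$$q=\Theta^2(A-2ib_*^2\hat p)+O(k_2^2+n\ell).$$

Moving the endpoint of $L_4$ back to $\mu$ changes $\log F(\infty)$ by $O(n\ell)$. Also $-\mu\le k_2^2$. So $\Theta^2=e^{i\Xi}(1+O(k_2^2+n\ell))$. Both errors are $O(k_2/n)$, because $k_1,k_2\le Ce^{-\pi n}$.

Finally, $s_*b_*=-1+O(\varrho)$ and $ib_*=\sqrt{a_1}+O(\varrho)$. With (4.15) this gives

$$-2ib_*^2\hat p=-2k_2\,e^{2i\operatorname{Im}\gamma_0}\,(1+O(1/n)).$$

Inserting (4.11) and (4.17), we arrive at the following result.

**Theorem 4.5 (Edge region).** *Assume (4.1). There is $\varepsilon_0>0$ such that, uniformly for $|\mu|\le\varepsilon_0$ and large $t$,*

$$q=e^{i\Xi}\bigl(A+2k_2e^{i\vartheta_0}\bigr)+O(k_2/n),\tag{4.19}$$

$$\vartheta_0=2tg_*-n-\frac1{2\pi}\ln(a_1k_1^2)\ln(a_1k_2^2)+\frac{I_0}\pi+\frac{7\pi}6 .$$

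*Here $n,k_1,k_2$ are defined by (4.10) and $I_0$ by (4.16). In particular, on the ray $x=2D^2t/B$,*

$$|q-Ae^{i\Xi}|\sim\Bigl(\frac{Bc}{\pi\omega}\,\frac{\ln t}t\Bigr)^{1/4}.$$

The last statement holds because $n\sim(\ln t)/4\pi$ and $\tau=4\omega t/(Bc)$ when $\mu=0$. The envelope $2k_2$ passes from $\ell/\sqrt\mu$ to $2\sqrt{|\mu|}$ over the range $|\mu|\lesssim\ell$, that is, for $|x-4\xi_ct|\lesssim\sqrt{t\ln t}$.

### 4.5. Matching the regions

Inside the shock, (4.19) has only logarithmic relative accuracy. We therefore extend (4.9) towards the edge. Let

$$\mu_t=t^{-1/2}(\ln t)^{3/2},\qquad-\varepsilon_0\le\mu\le-\mu_t,\qquad d=\ell/|\mu|=O(1/\ln t).$$

We repeat §4.4.2 with the same $n$, but with $a,b,s$ frozen at $\mu$ and with $f=0$. A superscript $\circ$ marks the frozen quantities. We have

$$G^\circ=in\,vR+i\hat\nu\log(\mathsf j/i)=\frac{i\zeta^2}4+i\hat\nu\log\zeta+\gamma_1+O(nv^{-2}),\qquad2\gamma_1=in-i\hat\nu\ln n-\pi\hat\nu,$$

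where $\zeta=2\sqrt n\,e^{-i\pi}v$. By (4.4), the frozen problem on infinite rays has the exact solution

$$(s_*^{1/2}e^{-\gamma_1})^{\sigma_3}\,W\mathcal E_*^{-1}S_*\,(s_*^{-1/2}e^{G^\circ})^{\sigma_3}.$$

Truncating the rays costs $O(e^{-c_0t})$. Up to this error,

$$Q^\circ_{21}=-\frac{e^{2\gamma_1}\beta_{21}}{2\sqrt n\,s_*}.\tag{4.20}$$

We now compare the two small norm problems.

- Near $L_4$ we have $|\Lambda-\Lambda^\circ|\le C\ln(1+d|v|)\le C(d|v|)^{3/4}$. The argument of §4.4.1 then gives $|\sigma-\sigma^\circ|\le Cd^{3/4}(1+|v|)$.
- On the two circles, the jump is a conjugate of $\mathbf A_0^{-1}\mathbf Ae^{in\psi\sigma_3}=I+O(1/n)$, or of its analogue at $-i$. This matrix is the same in both problems, so the jumps differ by $O(d^{3/4}/n)$.
- On the other arcs, $|\alpha_j-\alpha_j^\circ|\le Cn\ell(1+|v|)^3e^{C\ell n|v|^3}$, and $e^{2\pi n}(a-a_*)=O(d)$ on $L_0$. Changes in $\sigma$ and $a$ only affect terms that are exponentially small in $n$.

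Using the bound $O(n^{1/3})$ for (4.14), we find that the jumps differ by $O((d^{3/4}/n+n^2\ell)e^{-c_0|v|^2})$. Since $n^2|\mu|\le C$, the resolvent identity gives

$$Q-Q^\circ=O(d+d^{3/4}/n).\tag{4.21}$$

Next, in (4.11), deform $L_4$ to the right side of $[\mu-i\ell,\mu]$ followed by the arc $L_4$ of §4.1. On this path $\log a=\log a_*+O(|u-\mu|/|\mu|)$. By the definition of $F_0$, the number $2\pi i\log F_0$ is the finite part of $\int_\mu^\infty\frac{X_*\log a\,du}{X(u)(u-\mu)}$. Integrating the constant $\log a_*$ explicitly, we get

$$\mathcal I=2\pi i\log F_0+\Bigl(\ln\frac2\ell+\frac{i\pi}2\Bigr)\log a_*+O(d).$$

Equivalently, $e^{2\gamma_0+2\gamma_1}=\eta^{-2}(1+O(d))$. Together with (4.18), (4.20) and (4.21), this gives

$$\hat p=p\,\bigl(1+O(d+d^{3/4}/n)\bigr),$$

where $p$ is defined in (4.5) and $|p|\asymp\sqrt{|\mu|}$.

So the matrix $P$ of §4.4.4 satisfies (4.8) with error

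$$O\Bigl(\frac\ell{\sqrt{|\mu|}}+\frac{\sqrt\ell\,d^{1/4}}n\Bigr).\tag{4.22}$$

The construction in §4.3 is uniform for small $\mu$, because $\kappa$ is then small. Hence (4.9) holds with the error (4.22).

We have $\ell\le C\sqrt{\ln t/t}$ and $|\mu|\ge\mu_t$, so the first term in (4.22) is $O((t\ln t)^{-1/4})$. The second term obeys the same bound: if $|\mu|\le t^{-1/4}$ then $n\ge c_0\ln t$, and otherwise $d=O(t^{-1/4}\sqrt{\ln t})$.

It remains to bound the error $k_2/n$ in (4.19) for $-\mu_t\le\mu\le\varepsilon_0$. If $\mu\le t^{-1/4}$, then $k_2\le C\sqrt{\mu_t}$ and $n\ge c_0\ln t$. Otherwise $k_2\le\ell/(2\sqrt\mu)=O(t^{-3/8}\sqrt{\ln t})$. In both cases $k_2/n=O((t\ln t)^{-1/4})$. For $|\mu|\ge\varepsilon_0$, Theorems 4.2 and 4.3 apply directly.

**Theorem 4.6 (Uniform asymptotics).** *Assume (4.1). Let $q_{as}$ be the explicit term of (4.7) for $\mu>\varepsilon_0$, of (4.19) for $-\mu_t\le\mu\le\varepsilon_0$, and of (4.9) for $\mu<-\mu_t$. Then, for every compact set $\mathcal K\subset(-\infty,\xi_0)$,*

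$$\sup_{x/4t\in\mathcal K}|q(x,t)-q_{as}(x,t)|=O\bigl((t\ln t)^{-1/4}\bigr),\qquad t\to\infty .$$
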